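# Travel time from one heat measurement: measurable conductivity, arbitrary time profile, unknown initial temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata extracted the travel time to an unknown boundary or interface of a rod from one temperature–flux pair. He assumed a piecewise constant or $C^2$ conductivity, a polynomial lower bound on the Laplace transform of the flux, and zero initial temperature. We prove extraction formulae for measurable anisotropic conductivities in every dimension and for every nonzero time profile of the flux. If the flux is switched at a positive time, the initial temperature may be unknown. In one dimension we recover the travel time without any initial condition from every flux that is not real analytic, and we show that this is sharp.

## 1. Known results and what is new

Theorems 2.1, 2.3 and 2.5 of Ikehata [1] recover the round-trip time $2\int\gamma^{-1/2}dx$ to an interface or endpoint as the exponential decay rate of an indicator function. They use the three assumptions listed above. The best later results that I know are the following.

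- Ikehata and Kawashita [2, Theorem 1.1] recover the depth of an inclusion in $\mathbb R^3$ from one measurement. The background is homogeneous, the boundaries are smooth, the contrast is uniformly definite, and the initial temperature is zero. The Laplace transform of the flux must be comparable to a power of the parameter on the whole boundary. Cavities in a homogeneous body are treated in [3, 4].
- For a smooth inhomogeneous background, Ikehata [5] uses infinitely many fluxes. He points out that the eikonal equation obstructs the approach with real solutions. For the wave equation, the exact travel time is extracted in a two-layer background [6], and upper and lower bounds for the distance are obtained in a rough background [7].
- With unknown initial temperature, uniqueness can fail [8, §2.3]. Uniqueness theorems with nonzero or unknown initial data, under conditions on the input, appear in [9, 10, 11]. They do not give extraction formulae.

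This paper proves three results.

1. **Theorem 1** gives the exact travel time in any dimension for a merely measurable anisotropic background. Any nonzero time profile may be applied on an arbitrarily small part of the boundary. Inclusions may be measurable sets, and the contrast need not be bounded away from zero. The theorem contains [2, Theorem 1.1].
2. **Theorem 2** allows an unknown initial temperature in the same geometric setting, provided the flux is switched at a positive time.
3. **Theorem 3** determines exactly which fluxes work for the problems of [1] when the initial temperature and an analytic far-end heat supply are unknown.

All formulae concern exact data. No stability estimate is claimed.

## 2. Statements

All data are real, and $T>0$ is arbitrary. We write $\hat\psi(s)=\int_0^\infty e^{-st}\psi(t)\,dt$, extending fluxes by zero. A *conductivity* is a bounded, measurable, symmetric, uniformly positive definite matrix field.

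**The reference body.** Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded Lipschitz domain with a known conductivity $\gamma_0$. Fix $g\in L^2(\partial\Omega)$ with $g\ge0$, $g\ne0$, and let $\Gamma$ be the support of $g\,dS$. Let $\mathcal A$ be the set of Lipschitz functions $\psi$ on $\overline\Omega$ such that
$$\psi\le0\ \text{ on }\Gamma,\qquad \gamma_0\nabla\psi\cdot\nabla\psi\le1\ \text{ a.e.}$$
The *travel time from $\Gamma$* is $d(x)=\sup_{\psi\in\mathcal A}\psi(x)$. For smooth $\gamma_0$ this is the distance to $\Gamma$ in the metric $\gamma_0^{-1}$. The family $\mathcal A$ is uniformly Lipschitz and closed under maxima and uniform limits. Hence $d\in\mathcal A$, $d\ge0$, and $d=0$ on $\Gamma$.

**The actual body.** This is a Lipschitz domain $\Omega_1=\Omega\setminus\overline\omega$ with a conductivity $\gamma$. Here $\omega\subset\Omega$ is a Lipschitz open set, possibly empty, with $\overline\omega\cap\Gamma=\emptyset$. The surface $\Sigma=\partial\omega\cap\Omega$ carries a bounded Robin coefficient $\rho\ge0$. All of $\omega,\gamma,\rho$ are unknown. Put $\gamma=0$ on $\omega$, and
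$$D=\{x\in\Omega:\gamma(x)\ne\gamma_0(x)\},\qquad \ell=\operatorname*{ess\,inf}_D d .$$
We assume $|D|>0$ and the following condition on the nearest part of $D$.

**(S)** For some $\ell'>\ell$, the matrix $\gamma-\gamma_0$ is negative definite a.e. on $D'=D\cap\{d<\ell'\}$ (case $-$), or positive definite a.e. on $D'$ (case $+$).

Condition (S) is automatic when $D=\omega$. For $n\ge2$ it cannot simply be dropped, because pushing $\gamma_0$ forward by a compactly supported volume-preserving diffeomorphism does not change the boundary data.

**The measurement.** Let $u$ be the variational solution of
$$u_t=\nabla\cdot\gamma\nabla u\ \text{ in }\Omega_1\times(0,T),\qquad
\gamma\nabla u\cdot\nu=f\ \text{ on }\partial\Omega_1\setminus\Sigma,\qquad
\gamma\nabla u\cdot\nu+\rho u=0\ \text{ on }\Sigma,$$
with $u(\cdot,0)\in L^2(\Omega_1)$. Let $u^0$ be the computable solution in the reference body with the same flux and zero initial value. Except in Theorem 1(b), $f=\varphi(t)g(x)$ with $\varphi\in L^2(0,T)$, and we use only the scalar signal
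$$y(t)=\int_\Gamma g\,(u-u^0)(\cdot,t)\,dS .$$

**The rod.** The problems of [1] correspond to $\Omega=(0,M)$, $\omega=(a,M)$, $\Gamma=\{0\}$ and $g(0)=1$. Then $d(x)=\int_0^x\gamma_0^{-1/2}$, which is known and strictly increasing. There are two cases.

- **(B)** *Unknown boundary:* $\gamma=\gamma_0$ on $(0,a)$. Put $b=a$.
- **(I)** *Unknown interface:* $\gamma=\gamma_0$ on $(0,b)$ with $0<b<a$, and the essential right limits $\gamma(b+)$ and $\gamma_0(b+)$ exist and differ.

In both cases (S) holds and $\ell=d(b)$, so $\ell$ determines $b$.

**Theorem 1.** *Suppose $u(\cdot,0)=0$.*

*(a) Let $\varphi\ne0$ and $\min\operatorname{supp}\varphi<T'<T$. The set $S=\{\tau>0:|\hat\varphi(\tau^2)|\ge e^{-T'\tau^2}\}$ is unbounded, and*
$$\lim_{S\ni\tau\to\infty}\frac1\tau\log\left|\frac1{\hat\varphi(\tau^2)}\int_0^Te^{-\tau^2t}y(t)\,dt\right|=-2\ell .$$

*(b) Let $f\in L^2(\partial\Omega\times(0,T))$ vanish off $\Gamma$. Suppose $g_\tau:=\hat f(\cdot,\tau^2)\ge\tau^{-\mu}g$ for some $\mu$ and all large $\tau$. Then*
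$$\lim_{\tau\to\infty}\frac1\tau\log\left|\int_0^Te^{-\tau^2t}\int_\Gamma g_\tau\,(u-u^0)\,dS\,dt\right|=-2\ell .$$

*In both parts, the quantity inside the absolute value is eventually positive in case $-$ and eventually negative in case $+$.*

The set $S$ is computed from the flux alone. Under hypothesis (2.13) of [1] it contains a half-line, and the factor $1/\hat\varphi$ may be omitted. In general this factor is needed: for $\varphi=t^{-3/2}e^{-1/(4t)}$, omitting it gives $-2\ell-1$. Theorem 1.1 of [2] is the special case of (b) with $\gamma_0=I$ and $g=1$.

Say that $\varphi$ *switches at* $t_0\in(0,T)$ if there are $0<\delta<\min(t_0,T-t_0)$ and a bounded holomorphic function $\varphi_*$ on $\{|t-t_0|<\delta\}$ with two properties:

- $\varphi=\varphi_*$ a.e. on $(t_0-\delta,t_0)$;
- the support of $\varphi_1(t):=(\varphi-\varphi_*)(t_0+t)\,1_{(0,\delta)}(t)$ contains $0$.

Examples are a constant heater that is turned off, and any nonzero $\varphi$ that vanishes near $t=0$.

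**Theorem 2.** *Let $u(\cdot,0)\in L^2(\Omega_1)$ be unknown, and let $\varphi$ switch at $t_0$. Put $\kappa=\delta/20$, $N=\lfloor\kappa s\rfloor$, and*
$$Y(s)=(1-e^{-1})^{-N}\sum_{j=0}^N(-1)^j\binom Nj\int_0^{3\kappa}e^{-st}\,y(t_0+t-j/s)\,dt .$$
*The set $S_1=\{\tau>0:|\hat\varphi_1(\tau^2)|\ge e^{-\kappa\tau^2/2}\}$ is unbounded, and*
$$\lim_{S_1\ni\tau\to\infty}\frac1\tau\log\left|\frac{Y(\tau^2)}{\hat\varphi_1(\tau^2)}\right|=-2\ell .$$

For the last theorem, consider the rod with no initial condition:
$$u_t=(\gamma u_x)_x\ \text{ in }(0,a)\times(0,T),\qquad -(\gamma u_x)(0,t)=\varphi(t),\qquad(\gamma u_x+\rho u)(a,t)=\beta(t).\tag{1}$$
Here $\varphi\in L^2_{\rm loc}(0,T)$, and $u$ is a variational solution on each compact subinterval of $(0,T)$. The function $\beta$ is unknown and real analytic on $(0,T)$; for instance $\beta=0$.

Given $t_0\in(0,T)$, choose a compact interval $J\subset(0,T)$ with $t_0$ in its interior. Define $y$ on $J$ by starting $u^0$ from zero at the left end of $J$. For $\lambda\ge1$ put
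$$B_\lambda\psi(\zeta)=\int e^{-i\lambda t-\lambda(t-t_0-\zeta)^2/2}\psi(t)\,dt,\qquad
\|\psi\|_\lambda=\sup_{\zeta\in\mathbb C}e^{-\lambda|\zeta|^2}|B_\lambda\psi(\zeta)| .$$

**Theorem 3.** *Assume (B) or (I), and let $u$ solve (1).*

*(a) Suppose $\varphi$ is not real analytic in any neighbourhood of $t_0$. Then there are sequences $\lambda_j\to\infty$ with $\lambda_j^{-1}\log\|1_J\varphi\|_{\lambda_j}\to0$. Along every such sequence,*
$$\lim_{j\to\infty}\frac1{\sqrt{2\lambda_j}}\log\frac{\|1_Jy\|_{\lambda_j}}{\|1_J\varphi\|_{\lambda_j}}=-\ell .$$

*(b) Suppose $\varphi$ is real analytic on $(0,T)$. Then for every length $\tilde a>0$, conductivity $\tilde\gamma$ and coefficient $\tilde\rho\ge0$, the corresponding problem (1), with some real analytic $\tilde\beta$, has a solution with the same temperature and flux at $x=0$ as $u$.*

Thus, in model (1), the data determine $b$ if and only if the flux is not real analytic.

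Even when $\beta=0$ is known, the standard flux $\varphi\equiv1$ can fail. For a large constant $A$, the stationary function $u=A-\int_0^x\gamma_0^{-1}$ solves (1) for every $a<M$, with $\gamma=\gamma_0$ and $\rho=1/u(a)$.

## 3. The elliptic asymptotics

Define the bilinear forms
$$\mathfrak a_s(w,\chi)=\int_{\Omega_1}(\gamma\nabla w\cdot\nabla\chi+sw\chi)+\int_\Sigma\rho w\chi,\qquad
\mathfrak b_s(v,\chi)=\int_\Omega(\gamma_0\nabla v\cdot\nabla\chi+sv\chi).$$
Let $(g_\tau)$ be a bounded family in $L^2(\partial\Omega)$ that vanishes off $\Gamma$ and satisfies $g_\tau\ge\tau^{-\mu}g$ for large $\tau$. With $s=\tau^2$, let $w\in H^1(\Omega_1)$ and $v\in H^1(\Omega)$ solve
$$\mathfrak a_s(w,\chi)=\int_\Gamma g_\tau\chi,\qquad \mathfrak b_s(v,\chi)=\int_\Gamma g_\tau\chi\tag{2}$$
for all $\chi$ in the respective $H^1$ spaces. Put $K(\tau)=\int_\Gamma g_\tau(w-v)$.

**Proposition 4.** *We have $\tau^{-1}\log|K(\tau)|\to-2\ell$. For large $\tau$, $K>0$ in case $-$ and $K<0$ in case $+$.*

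Step 1 below is Agmon's weighted estimate. Step 2 is a resolvent form of Varadhan's asymptotics; see Norris [12] and Hino–Ramírez [13] for heat kernels and semigroups with rough coefficients. Step 4 adapts the energy inequalities of [2, Proposition 2.1]. For $n=1$ the proposition is closely related to local Borg–Marchenko theorems such as [14].

*Proof.* Throughout, $\tau$ is large.

**Step 1: upper bound for $v$.** Test (2) with $e^{2(\tau-1)d}v$, and put $V=e^{(\tau-1)d}v$. Since $d=0$ on $\Gamma$,
$$\int_\Omega\gamma_0\nabla V\cdot\nabla V+\int_\Omega\big(\tau^2-(\tau-1)^2\gamma_0\nabla d\cdot\nabla d\big)V^2=\int_\Gamma g_\tau V .$$
The coefficient of $V^2$ is at least $1$, so $\|V\|_{H^1}\le C$. As $d$ is bounded and Lipschitz,
$$\|e^{\tau d}v\|_{L^2}\le C,\qquad\int_{\{d\ge r\}}(|\nabla v|^2+v^2)\le C\tau^2e^{-2r\tau}\quad(r\ge0).\tag{3}$$

**Step 2: the logarithm of $v$.** The weak maximum principle gives $v\ge0$. Fix $L>\max d$ and put
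$$\psi_\tau=-\tau^{-1}\log(v+e^{-L\tau})\le L .$$
We claim that $\psi_\tau\rightharpoonup d$ weakly in $H^1(\Omega)$.

Test (2) with $\eta/(v+e^{-L\tau})$, where $0\le\eta\in C^1(\overline\Omega)$, and divide by $\tau^2$. This gives
$$\int_\Omega\eta\,\gamma_0\nabla\psi_\tau\cdot\nabla\psi_\tau+\tau^{-2}\int_\Gamma\eta\, g_\tau e^{\tau\psi_\tau}\le\int_\Omega\eta-\tau^{-1}\int_\Omega\gamma_0\nabla\psi_\tau\cdot\nabla\eta .\tag{4}$$
Taking $\eta=1$ bounds $\nabla\psi_\tau$ in $L^2$. By (3), $e^{\tau(d-\psi_\tau)}$ is bounded in $L^2$, so $\|(d-\psi_\tau)_+\|_{L^2}\le C/\tau$. Hence $\psi_\tau$ is bounded in $H^1$, and every subsequential weak limit $\psi$ satisfies $\psi\ge d$.

By (4) and lower semicontinuity, $\int\eta\,\gamma_0\nabla\psi\cdot\nabla\psi\le\int\eta$ for all such $\eta$. Thus $\gamma_0\nabla\psi\cdot\nabla\psi\le1$ a.e., and $\psi$ is Lipschitz.

The trace map into $L^2(\partial\Omega)$ is compact, so we may assume $\psi_\tau\to\psi$ a.e. on $\partial\Omega$. By (4),
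$$\int_\Gamma\tau^{-2-\mu}e^{\tau\psi_\tau}g\,dS\le|\Omega| .$$
Fatou's lemma forces $\psi\le0$ a.e. with respect to $g\,dS$. By continuity, $\psi\le0$ on $\Gamma$. So $\psi\in\mathcal A$ and $\psi\le d$, which proves the claim.

**Step 3: lower bound for $\nabla v$ on measurable sets.** We first show that $\nabla d\ne0$ a.e. Suppose $d$ is differentiable at $x_0\in\Omega$ with zero gradient. Choose $c>0$ with $c^2\gamma_0\le I$. For small $\varepsilon$, the cone $d(x_0)+c(\varepsilon/2-|x-x_0|)$ lies below $d$ near $\partial B(x_0,\varepsilon)$. Inside this ball, replace $d$ by its maximum with the cone. The result belongs to $\mathcal A$ and exceeds $d$ at $x_0$, a contradiction.

Now let $A$ be a bounded measurable symmetric matrix field that is positive definite a.e. on $D'$, and let $\ell<r<\ell'$. We claim that
$$\int_{D'}A\nabla v\cdot\nabla v\ge e^{-2r\tau}\quad\text{for large }\tau.\tag{5}$$
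The set $G=D\cap\{d<r\}$ has positive measure. Put $G_\tau=G\cap\{\psi_\tau<r\}$. By Step 2, $\psi_\tau\to d$ in measure, so $|G\setminus G_\tau|\to0$. Consequently $1_{G_\tau}\nabla\psi_\tau\rightharpoonup1_G\nabla d$ in $L^2$, and
$$\liminf_{\tau\to\infty}\int_{G_\tau}A\nabla\psi_\tau\cdot\nabla\psi_\tau\ge\int_GA\nabla d\cdot\nabla d>0 .$$
Since $\nabla v=-\tau e^{-\tau\psi_\tau}\nabla\psi_\tau$ and $\psi_\tau<r$ on $G_\tau$, (5) follows.

**Step 4: comparison.** Put $z=w-v$ on $\Omega_1$. By (2), $K=\mathfrak b_s(v,v)-\mathfrak a_s(v,v)+\mathfrak a_s(z,z)$. That is,
$$K=\int_D(\gamma_0-\gamma)\nabla v\cdot\nabla v+\tau^2\int_\omega v^2-\int_\Sigma\rho v^2+\mathfrak a_s(z,z).\tag{6}$$
Extend $z$ to $\tilde z\in H^1(\Omega)$ by a bounded extension operator. Again by (2),
$$\mathfrak a_s(z,z)=\mathfrak b_s(v,\tilde z)-\mathfrak a_s(v,z)=\int_{\Omega_1}(\gamma_0-\gamma)\nabla v\cdot\nabla z+\mathcal R,\tag{7}$$
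where $|\mathcal R|\le C\tau^2\|v\|_{H^1(\omega)}\|z\|_{H^1(\Omega_1)}$. Since $d\ge\ell$ a.e. on $D$, estimates (3), (7) and (6) give
$$\|z\|_{H^1}\le C\tau^3e^{-\ell\tau},\qquad|K|\le C\tau^6e^{-2\ell\tau}.\tag{8}$$

*Case $-$.* For large $\tau$ the trace inequality on $\omega$ gives
$$\int_\Sigma\rho v^2\le\tfrac12\int_\omega\gamma_0\nabla v\cdot\nabla v+\tau^2\int_\omega v^2 .$$
By (6) and (3),
$$K\ge\tfrac12\int_{D'}(\gamma_0-\gamma)\nabla v\cdot\nabla v-C\tau^2e^{-2\ell'\tau}.$$

*Case $+$.* Here $d\ge\ell'$ on $\omega$. So $\mathcal R$, and all integrals over $\omega$ and $\Sigma$ in (6), are $O(\tau^6e^{-(\ell+\ell')\tau})$. Write $\mathfrak a_s(z,z)=2\mathfrak a_s(z,z)-\mathfrak a_s(z,z)$ and use (7) in the first term:
$$\begin{aligned}\mathfrak a_s(z,z)&\le\int_{\Omega_1}\big(2(\gamma_0-\gamma)\nabla v\cdot\nabla z-\gamma\nabla z\cdot\nabla z\big)+2\mathcal R\\
&\le\int_{\Omega_1}(\gamma_0-\gamma)\gamma^{-1}(\gamma_0-\gamma)\nabla v\cdot\nabla v+2\mathcal R .\end{aligned}$$
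Substituting in (6) and using (3),
$$-K\ge\int_{D'}\gamma_0(\gamma_0^{-1}-\gamma^{-1})\gamma_0\nabla v\cdot\nabla v-C\tau^6e^{-(\ell+\ell')\tau}.$$

In each case the matrix in the main term is positive definite a.e. on $D'$. Apply (5) with $\ell<r<(\ell+\ell')/2$. This gives the stated sign and $|K|\ge\frac12e^{-2r\tau}$ for large $\tau$. Let $r\downarrow\ell$ and combine with (8). ∎

## 4. Proofs of Theorems 1 and 2

Let $\mathcal L$ be the set of functions $\psi$ on $(0,\infty)$ with $e^{-t}\psi\in L^1$, extended by zero to $t<0$. It is closed under convolution. For $\psi\in\mathcal L$ and fixed $r>0$,
$$\int_r^\infty e^{-st}|\psi(t)|\,dt=O(e^{-rs})\qquad(s\to+\infty).\tag{9}$$

Let $\mathcal D$ be the set of series $E(t)=\sum c_je^{-\mu_jt}$ with $\mu_j\ge0$ and $\sum|c_j|/(1+\mu_j)<\infty$. Such an $E$ is holomorphic for $\operatorname{Re}t>0$. It satisfies $|E(t)|\le E^*(\operatorname{Re}t)$, where $E^*(t)=\sum|c_j|e^{-\mu_jt}$ is nonincreasing and belongs to $\mathcal L$.

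Let $(\mu_j,e_j)$ be the $L^2$-orthonormal eigenpairs of $\mathfrak a_0$. The functions $(1+\mu_j)^{-1/2}e_j$ are orthonormal for $\mathfrak a_1$. By Bessel's inequality, $\sum(\Lambda e_j)^2/(1+\mu_j)<\infty$ for every bounded functional $\Lambda$ on $H^1(\Omega_1)$. The same holds for the reference body. Expanding $u$ and $u^0$ in eigenfunctions therefore gives
$$y=k*\varphi+h\ \text{ on }(0,T),\qquad k,h\in\mathcal D,\tag{10}$$
with $h=0$ if $u(\cdot,0)=0$. Here $k$ is $\sum(\int_\Gamma ge_j)^2e^{-\mu_jt}$ minus the corresponding reference series.

The transform $\hat k$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. There it equals $\int_\Gamma g(w-v)$, where $v,w$ solve (2) with $g_\tau=g$. Proposition 4 thus gives
$$\tau^{-1}\log|\hat k(\tau^2)|\to-2\ell .\tag{11}$$

**Lemma 5.** *Let $\psi\in L^2(0,\infty)$ be nonzero with bounded support, and let $r>\min\operatorname{supp}\psi$. Then $|\hat\psi(s)|\ge e^{-rs}$ for arbitrarily large $s>0$.*

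*Proof.* Otherwise $e^{rs}\hat\psi(s)$, an entire function of exponential type, is bounded on $[0,\infty)$ and on $i\mathbb R$. By the Phragmén–Lindelöf theorem in the two quadrants, it is bounded for $\operatorname{Re}s\ge0$. The Paley–Wiener theorem then gives $\psi=0$ on $(0,r)$, a contradiction. ∎

**Lemma 6.** *Let $E\in\mathcal D$, $\psi\in\mathcal L$ and $0<\delta<t_0$. Suppose $\psi|_{(t_0-\delta,t_0+\delta)}$ extends holomorphically to $|t-t_0|<\delta$. Then $E*\psi$ extends holomorphically to $|t-t_0|<\delta/2$.*

*Proof.* With $t_1=t_0-\delta/2$,
$$(E*\psi)(t)=\int_0^{t_1}E(t-r)\psi(r)\,dr+(t-t_1)\int_0^1E\big(\sigma(t-t_1)\big)\,\psi\big(t-\sigma(t-t_1)\big)\,d\sigma .$$
In the smaller disc $\operatorname{Re}(t-t_1)>0$. Both integrals are holomorphic there, by domination with $E^*$. ∎

**Proof of Theorem 1.** (a) Lemma 5 shows that $S$ is unbounded. By (9) and (10),
$$\int_0^Te^{-\tau^2t}y\,dt=\hat k(\tau^2)\hat\varphi(\tau^2)+O(e^{-T\tau^2}).$$
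On $S$ the quotient in the theorem is therefore $\hat k(\tau^2)+O(e^{-(T-T')\tau^2})$. Apply Proposition 4.

(b) Continue $u$ and $u^0$ past $T$ with zero flux. The energy estimate gives $e^{-t/2}\|u(t)\|_{H^1}\in L^2(0,\infty)$. Hence $\|u(\cdot)\|_{H^1}\in\mathcal L$, and likewise for $u^0$. The Laplace transforms of $u$ and $u^0$ at $\tau^2$ are the solutions $w$ and $v$ of (2). By (9), the indicator equals $K(\tau)+O(e^{-T\tau^2})$. Apply Proposition 4. ∎

*Remark.* Theorem 2.1 of [1] assumes no bound on $a$ and permits a small far-end flux. Both features carry over. If $a\ge M>b$, compare both rods with a longer reference rod. The two differences have exponents $-2d(b)$ and $-2d(M)$, so (11) persists. A far-end flux $\beta\in L^2(0,T)$ adds $w(a)\hat\beta$ to $\hat k\hat\varphi$. So Theorem 1(a) holds whenever $w(a)\hat\beta=o(\hat k\hat\varphi)$ along $S$, which is the analogue of condition (2.4) of [1].

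**Proof of Theorem 2.** Time analyticity is used in [11] to separate a switched input from the initial data. Here a finite difference of high order performs the separation explicitly.

The function $\varphi-\varphi_1(\cdot-t_0)$ equals $\varphi_*$ on $(t_0-\delta,t_0+\delta)$. By (10) and Lemma 6,
$$y(t_0+t)=y_1(t)+h_1(t),\qquad y_1=k*\varphi_1,$$
where $h_1$ is holomorphic for $|t|<10\kappa$.

The $N$-th difference of $h_1$ with step $1/s$, at any $t\in[0,3\kappa]$, has modulus at most
$$s^{-N}\sup_{[-\kappa,3\kappa]}|h_1^{(N)}|\le C\,N!\,(5\kappa s)^{-N}\le C\,5^{-N}.$$
Here we used Cauchy's estimate with radius $5\kappa$. Since $5(1-e^{-1})>e$, the contribution of $h_1$ to $Y(s)$ is $O(e^{-\kappa s})$.

The function $y_1$ vanishes for $t<0$. By (9), uniformly in $0\le j\le N$,
$$\int_0^{3\kappa}e^{-st}y_1(t-j/s)\,dt=e^{-j}\big(\hat y_1(s)+O(e^{-2\kappa s})\big).$$
Sum by the binomial theorem and use $(1+e^{-1})/(1-e^{-1})<e$. We obtain
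$$Y(s)=\hat k(s)\hat\varphi_1(s)+O(e^{-\kappa s}).$$
Lemma 5 and (11) finish the proof. ∎

## 5. Proof of Theorem 3

Translate time so that $J$ starts at $0$; this does not change the norms. In the proof of (a), write $\varphi,\beta,y$ for $1_J\varphi,1_J\beta,1_Jy$. The eigenfunction expansion gives
$$y=k*\varphi+k_1*\beta+h\ \text{ on }J,\qquad k_1=\sum e_j(0)e_j(a)e^{-\mu_jt}\in\mathcal D,\quad h\in\mathcal D.\tag{12}$$

The norm $\|\cdot\|_\lambda$ suppresses the last two terms exponentially. We shall show that, in this norm, convolution with $k$ acts essentially as multiplication by $|\hat k(i\lambda)|$.

### 5.1. The symbol in a sector

**Lemma 7.** *Assume (B) or (I), and let $\mathcal S=\{s\ne0:|\arg s|<3\pi/4\}$. Then $\hat k$ has no zeros of large modulus in $\mathcal S$. Locally uniformly in $s\in\mathcal S$,*
$$\lambda^{-1/2}\log|\hat k(\lambda s)|\to-2\ell\operatorname{Re}\sqrt s\qquad(\lambda\to\infty).$$

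*Proof.* We have $\hat k(s)=w(0)-v(0)$ and $(\gamma w')(0)=(\gamma_0v')(0)=-1$. If $\hat k(s)=0$, uniqueness for the Cauchy problem gives $v=w$ on $[0,b]$. In particular,
$$(v,\gamma_0v')(b)=(w,\gamma w')(b)\ne(0,0).$$

In case (B), $v$ is then a nontrivial solution of
$$(\gamma_0v')'=sv\ \text{ on }(a,M),\qquad(\gamma_0v'+\rho v)(a)=0,\qquad(\gamma_0v')(M)=0 .$$
This problem is self-adjoint, so $s$ is real. Large positive zeros are excluded by Proposition 4.

In case (I), suppose there are zeros $s_j\in\mathcal S$ with $|s_j|\to\infty$. Rescale by $x=b+\xi/\sqrt{|s_j|}$. Multiply $v$ and $w$ by the same constant, so that the rescaled functions $V_j,W_j$ have a common unit vector $(p_j,q_j)$ of value and flux at $\xi=0$. Pass to a subsequence with $(p_j,q_j)\to(p,q)$ and $\sigma_j=s_j/|s_j|\to\sigma$.

Integration by parts up to the far end gives
$$P_j+\sigma_j\int_{\xi>0}|V_j|^2\,d\xi=-q_j\overline{p_j},\qquad P_j\ge0 .$$
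Since $|\arg\sigma_j|<3\pi/4$, we get $\int_{\xi>0}|V_j|^2\le\sqrt2$. The same holds for $W_j$, whose Robin term is included in $P_j$.

By continuous dependence for linear ODEs, $V_j$ and $W_j$ converge locally uniformly on $[0,\infty)$ to solutions of
$$\gamma_0(b+)V''=\sigma V,\qquad\gamma(b+)W''=\sigma W,$$
both with value $p$ and flux $q$ at $0$. Both limits lie in $L^2(0,\infty)$, so they are decaying exponentials. Hence
$$q=-\sqrt{\gamma_0(b+)\sigma}\;p=-\sqrt{\gamma(b+)\sigma}\;p .$$
This forces $p=q=0$, a contradiction.

So, for large $R$, the function $\hat k$ has no zeros in the simply connected set $\mathcal S\cap\{|s|>R\}$. It is bounded there, because $\hat k(s)=\sum c_j/(s+\mu_j)$ with $\sum|c_j|/(1+\mu_j)<\infty$. Choose the sign and branch so that $\log(\pm\hat k)$ is real on $(R,\infty)$.

The holomorphic functions $\lambda^{-1/2}\log(\pm\hat k(\lambda s))$ have real parts bounded above. By (11) they converge to $-2\ell\sqrt s$ for $s>0$. The theorems of Montel and Vitali give locally uniform convergence in $\mathcal S$. ∎

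### 5.2. A multiplier estimate

An elementary computation gives
$$e^{-\lambda|\zeta|^2}\big|e^{-\lambda(t-t_0-\zeta)^2/2}\big|\le e^{-\lambda|\zeta|^2/2-\lambda(t-t_0)^2/4}.\tag{13}$$
Thus $\|\psi\|_\lambda$ is bounded in $\lambda$ for each $\psi\in\mathcal L$. Moreover, the regions $|\zeta|\ge\varepsilon$ and $|t-t_0|\ge\varepsilon$ contribute $O(e^{-c\lambda})$ for some $c=c(\varepsilon)>0$.

We use the FBI characterization of analyticity [15, §6]. It says that a compactly supported integrable function $\psi$ is real analytic near $t_0$ if and only if, for some $c>0$,
$$\int e^{-i\lambda\eta t-\lambda(t-r)^2/2}\psi(t)\,dt=O(e^{-c\lambda})$$
uniformly for $(r,\eta)$ near $(t_0,1)$ and near $(t_0,-1)$.

For real $\psi$ these two conditions are equivalent by conjugation. At $(r,\eta)=(t_0+\operatorname{Re}\zeta,\,1-\operatorname{Im}\zeta)$, the modulus of the integral is $e^{-\lambda(\operatorname{Im}\zeta)^2/2}|B_\lambda\psi(\zeta)|$. Together with (13), this shows that for real $\psi\in\mathcal L$,
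$$\psi\text{ is real analytic near }t_0\iff\|\psi\|_\lambda=O(e^{-c\lambda})\text{ for some }c>0.\tag{14}$$

**Lemma 8.** *Let $\psi_1,\psi_2\in\mathcal L$ and $0<\theta\le1/2$. There are $C,c>0$ such that the following holds for all large $\lambda$. If $q$ is holomorphic with $|q|\le Q$ on $\Delta=\{|s-i\lambda|<\theta\lambda\}$, and $\hat\psi_2=q\hat\psi_1$ on $\Delta\cap\{\operatorname{Re}s=1\}$, then*
$$\|\psi_2\|_\lambda\le2Q\|\psi_1\|_\lambda+C(1+Q)e^{-c\lambda}.$$

*Proof.* Put $R=\theta\lambda$, $\varepsilon=\theta/50$ and $N=\lfloor\varepsilon^2\lambda\rfloor$. By (13) it suffices to consider $|\zeta|\le\varepsilon$. Write $q(i\lambda+p)=\sum q_jp^j$, so that $|q_j|\le QR^{-j}$, and set $P(p)=\sum_{j<N}q_jp^j$.

*The main term.* For $1\le j<N$, apply Cauchy's estimate with radius $r=j/(\varepsilon\lambda)\le\varepsilon$:
$$|\partial_\zeta^jB_\lambda\psi_1(\zeta)|\le j!\,r^{-j}e^{\lambda(|\zeta|+r)^2}\|\psi_1\|_\lambda\le(e^3\varepsilon\lambda)^je^{\lambda|\zeta|^2}\|\psi_1\|_\lambda .$$
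Since $e^3\varepsilon\lambda\le R/2$,
$$e^{-\lambda|\zeta|^2}|P(\partial_\zeta)B_\lambda\psi_1(\zeta)|\le2Q\|\psi_1\|_\lambda .\tag{15}$$

*The remainder.* Let $p=1+i\xi$ with $\xi\in\mathbb R$. The Gaussian integral and Fubini's theorem give, for $\psi\in\mathcal L$,
$$B_\lambda\psi(\zeta)=(2\pi\lambda)^{-1/2}\int_{\mathbb R}\hat\psi(i\lambda+p)\,e^{p(t_0+\zeta)+p^2/(2\lambda)}\,d\xi .$$
Differentiation in $\zeta$ multiplies the integrand by $p$. The exponential has modulus at most $Ce^{\lambda|\zeta|^2-|p|^2/(4\lambda)}$. Moreover,
$$|\hat\psi_2(i\lambda+p)-P(p)\hat\psi_1(i\lambda+p)|\le C(1+Q)(2|p|/R)^N .$$
For $|p|\le R/2$ this follows by summing the tail of the Taylor series. For $|p|>R/2$ it holds because $\hat\psi_1,\hat\psi_2$ are bounded on $\operatorname{Re}s=1$ and $|P(p)|\le2Q(2|p|/R)^N$.

Finally, $|p|^Ne^{-|p|^2/(8\lambda)}\le(4\lambda N)^{N/2}\le(2\varepsilon\lambda)^N$. Integrating the remaining Gaussian gives
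$$e^{-\lambda|\zeta|^2}\big|B_\lambda\psi_2(\zeta)-P(\partial_\zeta)B_\lambda\psi_1(\zeta)\big|\le C(1+Q)(4\varepsilon/\theta)^N\le C(1+Q)2^{-N}.$$
With (15), this proves the lemma. ∎

### 5.3. Proof of part (a)

By (13) and (14), $\limsup_{\lambda\to\infty}\lambda^{-1}\log\|\varphi\|_\lambda=0$. So the required sequences exist.

Put $y_1=k*\varphi\in\mathcal L$. By (12) and Lemma 6, $y-y_1$ is real analytic near $t_0$. Hence $\|y-y_1\|_\lambda=O(e^{-c\lambda})$.

Fix $\theta\in(0,1/2]$. On $\Delta$ we have $|\sqrt s-\sqrt{i\lambda}|\le\theta\sqrt\lambda$, and $2\operatorname{Re}\sqrt{i\lambda}=\sqrt{2\lambda}$. With $\alpha=(2\ell+1)\theta$, Lemma 7 gives, for large $\lambda$,
$$\big|\log|\hat k(s)|+\ell\sqrt{2\lambda}\,\big|\le\alpha\sqrt\lambda\qquad(s\in\Delta).$$

Apply Lemma 8 with $(\psi_1,\psi_2,q)=(\varphi,y_1,\hat k)$, and again with $(y_1,\varphi,1/\hat k)$. After decreasing $c$, we obtain
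$$\|y\|_\lambda\le2e^{-\ell\sqrt{2\lambda}+\alpha\sqrt\lambda}\|\varphi\|_\lambda+Ce^{-c\lambda},\qquad
\|\varphi\|_\lambda\le2e^{\ell\sqrt{2\lambda}+\alpha\sqrt\lambda}\|y\|_\lambda+Ce^{-c\lambda}.$$
Along the chosen sequence $\|\varphi\|_{\lambda_j}=e^{o(\lambda_j)}$, so both error terms are negligible. Every limit point of
$$(2\lambda_j)^{-1/2}\log\big(\|y\|_{\lambda_j}/\|\varphi\|_{\lambda_j}\big)$$
is therefore within $\alpha$ of $-\ell$. Let $\theta\to0$. ∎

### 5.4. Proof of part (b)

On every compact subinterval of $(0,T)$, the temperature $U(t)=u(0,t)$ has a representation of the form (12). By Lemma 6, $U$ is real analytic on $(0,T)$.

We solve the lateral Cauchy problem by the classical power series, in the form used for measurable coefficients in [16]. On $[0,\tilde a]$ put
$$\sigma(x)=\int_0^x\frac{dr}{\tilde\gamma(r)},\qquad(\mathcal V\psi)(x)=\int_0^x\frac1{\tilde\gamma(r)}\int_0^r\psi(r')\,dr'\,dr,$$
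and define
$$\tilde u(x,t)=\sum_{j\ge0}\Big[(\mathcal V^j1)(x)\,U^{(j)}(t)-(\mathcal V^j\sigma)(x)\,\varphi^{(j)}(t)\Big].$$
By induction, $|\mathcal V^j\psi(x)|\le\|\psi\|_\infty C^jx^{2j}/(2j)!$. On a complex neighbourhood of any compact subinterval of $(0,T)$, we have $|U^{(j)}|+|\varphi^{(j)}|\le C^{j+1}j!$. So the series for $\tilde u$, $\tilde\gamma\tilde u_x$ and $(\tilde\gamma\tilde u_x)_x$ converge uniformly there and are holomorphic in $t$.

Since $(\tilde\gamma(\mathcal V\psi)')'=\psi$, we get
$$\tilde u_t=(\tilde\gamma\tilde u_x)_x,\qquad\tilde u(0,t)=U(t),\qquad-(\tilde\gamma\tilde u_x)(0,t)=\varphi(t).$$
The function $\tilde\beta(t)=(\tilde\gamma\tilde u_x+\tilde\rho\tilde u)(\tilde a,t)$ is real analytic on $(0,T)$, as required. ∎
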